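\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{question}{Question}

\newcommand{\F}{\mathcal{C}_5^+}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The strengthened Murty-Simon conjecture\\for large diameter $2$ critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is \emph{diameter-$2$-critical} if it has diameter~$2$ and loses this property whenever an edge is deleted. Das and Fox recently proved the Murty-Simon conjecture, according to which such a graph of order $n$ has at most $\lfloor n^2/4\rfloor$ edges. For non-bipartite graphs with a dominating edge, Dailly, Foucaud and Hansberg had obtained the bound $\lfloor n^2/4\rfloor-2$ (with one exception) and asked for the exact maximum. They also conjectured the bound $\lfloor (n-1)^2/4\rfloor+1$ for non-bipartite graphs in general. We prove that a diameter-$2$-critical graph of order $n\geq 10^6$ containing a triangle has at most $\lfloor n^2/4\rfloor-n+5$ edges, which is best possible. For all $n\geq 10^6$, this answers their question and proves their conjecture, including its description of the extremal graphs. The proof does not use the Regularity Lemma. It relies on a stability theorem with a linear error term, valid for every order.
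\end{abstract}

\section{Introduction}

A graph is \emph{diameter-$2$-critical}, or D2C, if it has diameter~$2$ and the deletion of any edge leaves two vertices at distance more than~$2$. Every triangle-free graph of diameter~$2$ is D2C, but D2C graphs may also contain many triangles. The Murty-Simon conjecture (see~\cite{CH}) predicted that they nevertheless obey Mantel's bound. Fan~\cite{Fan} proved the bound $0.2532n^2$, and F\"uredi~\cite{Furedi} proved the conjecture for orders exceeding a tower of $2$'s of height about $10^{14}$. It has now been settled for all orders.

\begin{theorem}[Das and Fox \cite{DF}]\label{thm:DF}
A D2C graph of order $n\geq 3$ has at most $\lfloor n^2/4\rfloor$ edges, and only $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ attains this bound.
\end{theorem}

Bipartite D2C graphs are complete bipartite, so the next problem is to bound the size of the non-bipartite ones. Let $\F$ be the family of graphs obtained from a $5$-cycle by blowing up three consecutive vertices into nonempty independent sets $X_1,X_2,X_3$, where $|X_2|\in\{\lfloor\frac{n-3}{2}\rfloor,\lceil\frac{n-3}{2}\rceil\}$ and $n$ is the resulting order. The triangle-free case is known.

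\begin{theorem}[Balbuena, Hansberg, Haynes and Henning \cite{BHHH}]\label{thm:BHHH}
A triangle-free non-bipartite D2C graph of order $n$ has at most $\lfloor (n-1)^2/4\rfloor+1$ edges, with equality exactly for the members of $\F$.
\end{theorem}

F\"uredi~\cite[Theorem~7.1]{Furedi} announced without proof that this bound holds for all sufficiently large non-bipartite D2C graphs, with a list of extremal graphs that turned out to be incomplete (see~\cite{DFH}). The bound was conjectured in~\cite{BHHH} for graphs with no \emph{dominating edge}, that is, no edge $uv$ with $N(u)\cup N(v)=V(G)$. It fails for a graph $H_5$ with six vertices and eight edges. After a computer search, Dailly, Foucaud and Hansberg proposed the following.

\begin{conjecture}[\cite{DFH}]\label{conj}
Every non-bipartite D2C graph of order $n$ other than $H_5$ has at most $\lfloor (n-1)^2/4\rfloor+1$ edges. Apart from thirteen graphs of order at most~$9$, equality holds exactly for the members of $\F$.
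\end{conjecture}

A counterexample of order $12$ has since been reported by Radosavljevi\'c~\cite{Rad}, while Lin and Wang~\cite{LW} have treated large $C_5$-free graphs.\footnote{These two results are quoted from memory, and neither is used below.} For graphs with a dominating edge, the Murty-Simon conjecture was the subject of~\cite{HW,HHMY,Wang}, and the best bound that we know of is the main theorem of~\cite{DFH}.

\begin{theorem}[Dailly, Foucaud and Hansberg \cite{DFH}]\label{thm:DFH}
Every non-bipartite D2C graph of order $n$ with a dominating edge, other than $H_5$, has at most $\lfloor n^2/4\rfloor-2$ edges.
\end{theorem}

The same authors asked for the exact maximum in this class, and gave examples with $((n-2)^2+15)/4$ edges. A non-bipartite graph with a dominating edge always contains a triangle. Our main result shows that a single triangle already forces the optimal bound.

\begin{theorem}\label{thm:main}
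Let $G$ be a D2C graph of order $n\geq 10^6$. If $G$ contains a triangle, then $G$ has at most
\[
\left\lfloor (n-2)^2/4\right\rfloor+4=\left\lfloor n^2/4\right\rfloor-n+5
\]
edges.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $n\geq 10^6$.
\begin{itemize}
\item[(a)] The maximum number of edges of a non-bipartite D2C graph of order $n$ with a dominating edge is exactly $\lfloor n^2/4\rfloor-n+5$.
\item[(b)] Every non-bipartite D2C graph of order $n$ has at most $\lfloor (n-1)^2/4\rfloor+1$ edges, with equality exactly for the members of $\F$.
\end{itemize}
\end{corollary}

Part~(a) replaces the constant gap of Theorem~\ref{thm:DFH} by the exact linear one. Part~(b) is Conjecture~\ref{conj} for $n\geq 10^6$; it contains the corrected form of F\"uredi's announcement, with an explicit threshold. On the way, we obtain a stability version of Theorem~\ref{thm:DF} that holds for all orders.

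\begin{theorem}\label{thm:stab}
Let $G$ be a D2C graph with $n$ vertices and $n^2/4-D$ edges. Then $G$ has at most $16nD+9n^2$ triangles, and it can be made bipartite by deleting at most $97D+54n$ edges.
\end{theorem}

Charging edges to the pairs of vertices for which they are critical is a classical technique~\cite{CH,Furedi,HW,DFH}. The idea of fixing a matching, and of comparing a pair of vertices with the pairs obtained by switching an end with its partner, is taken from Das and Fox~\cite{DF}. They use it to show that the edges outside a maximal matching are no more numerous than the non-edges. We give a local, weighted form of their count, and show that its slack controls the number of triangles. We then find an edge that dominates all but two vertices, and count exactly around it.

The upper bounds are proved in Section~\ref{sec:main}. Section~\ref{sec:examples} describes graphs that attain the bound of Theorem~\ref{thm:main}, and Section~\ref{sec:conclu} discusses what remains open.

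\section{Conjecture~\ref{conj} and beyond for graphs with a triangle}\label{sec:main}

Section~\ref{sec:prelim} fixes the notation. The count along a matching is set up in Section~\ref{sec:matching}, and it yields Theorem~\ref{thm:stab} in Section~\ref{sec:stab}. In Section~\ref{sec:edge} we find an almost dominating edge, and in Section~\ref{sec:exact} we bound the size of a graph that has one. The pieces are put together in Section~\ref{sec:proof}.

\subsection{Preliminaries: notation and witnesses}\label{sec:prelim}

Throughout Section~\ref{sec:main}, $G$ is a D2C graph with $n$ vertices, $m$ edges and $\tr(G)$ triangles, and $D=n^2/4-m$. We write $x\sim y$ when $x$ and $y$ are adjacent, and $xy$ for the pair $\{x,y\}$, whether it is an edge or a non-edge. The symbol $[\mathcal P]$ equals $1$ if the statement $\mathcal P$ is true, and $0$ otherwise.

An edge is \emph{triangular} if it lies in a triangle. A non-edge is \emph{critical} if its ends have exactly one common neighbour, which is called its \emph{centre}.

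\begin{observation}\label{obs:witness}
Every triangular edge can be written as $up$ in such a way that, for some vertex $q$, the pair $pq$ is a critical non-edge with centre $u$.
\end{observation}
\begin{proof}
After the edge is deleted, some two vertices are at distance more than~$2$. They are not the ends of the edge, which still have a common neighbour. Hence they are non-adjacent in $G$, and their only path of length~$2$ uses the edge.
\end{proof}

For each triangular edge, we fix such a choice once and for all. We call $u$ the \emph{centre}, $p$ the \emph{tip} and $q$ the \emph{witness} of the edge, and we put $\varphi(up)=pq$. Two facts will be used constantly. First, $u$ is the only neighbour of $q$ in $N[p]$. Second, if $pq$ is a critical non-edge with centre $u$, then only $up$ and $uq$ can be mapped to $pq$ by $\varphi$.

\subsection{Preliminaries on a maximum matching: weights, loads and blocks}\label{sec:matching}

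Fix a maximum matching $M$ of $G$, and let $U$ be the independent set of unmatched vertices. The partner of a matched vertex $x$ is denoted $x^*$. A condition such as $u\neq x^*$ is considered true when $x\in U$.

If an edge $xy\notin M$ has both ends matched, its \emph{weight} is
\[
\pi(xy)=[x^*\sim y]+[y^*\sim x].
\]
All other edges have weight $0$. Note that edges of positive weight are triangular. The \emph{capacity} of a non-edge $xy$ is
\[
\kappa(xy)=
\begin{cases}
[x^*\not\sim y]+[y^*\not\sim x] & \text{if $x$ and $y$ are matched,}\\
2\,[x^*\not\sim y] & \text{if $x$ is matched and $y\in U$,}\\
2 & \text{if $x,y\in U$.}
\end{cases}
\]
In particular, $\kappa(xy)>0$ whenever $x$ is matched and $x^*\not\sim y$.

\begin{lemma}\label{lem:total}
The total capacity exceeds the total weight by at most $4D+2n$.
\end{lemma}
\begin{proof}
For $P\in M$ and a vertex $y\notin P$, call $(P,y)$ \emph{full} if $y$ is adjacent to both ends of $P$, and \emph{empty} if it is adjacent to neither. Let $\alpha$ and $\beta$ be the numbers of full and empty pairs $(P,y)$ with $y$ matched, and let $\alpha'$ and $\beta'$ be the corresponding numbers with $y\in U$. The total weight is $2\alpha$, and the total capacity is $2\beta+4\beta'+2\binom{|U|}{2}$.

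Now count the non-edges minus the edges outside $M$. Pairs of matched vertices contribute $\beta-\alpha$, pairs with exactly one matched vertex contribute $2(\beta'-\alpha')$, and pairs inside $U$ contribute $\binom{|U|}{2}$. Thus
\[
\beta-\alpha+2(\beta'-\alpha')+\binom{|U|}{2}=\binom n2-2m+|M|\leq 2D,
\]
and the difference in the statement is at most $4D+4\alpha'$. Since $M$ is maximum, no two vertices of $U$ are adjacent to both ends of the same edge of $M$. Hence $\alpha'\leq |M|\leq n/2$.
\end{proof}

Let $pq$ be a critical non-edge with centre $u$. If $p$ is matched and $p^*\neq u$, then $p^*\not\sim q$, as otherwise $p^*$ would be a second common neighbour of $p$ and $q$. This gives the following.

\begin{observation}\label{obs:kappa}
Let $pq$ be a critical non-edge with centre $u$. If $u\neq p^*$ and $u\neq q^*$, then $\kappa(pq)=2$. If $u=q^*$, then $\kappa(pq)=1$ when $p$ is matched, and $\kappa(pq)=0$ when $p\in U$.
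\end{observation}

The \emph{load} $\lambda(f)$ of a non-edge $f$ is the sum of the weights of the edges $e$ with $\varphi(e)=f$. The total load equals the total weight. We say that an edge $e$ \emph{fills} $f$ if $\varphi(e)=f$ and $\pi(e)=\kappa(f)>0$. A non-edge that is filled is necessarily critical.

The edges of $M$ and the single vertices of $U$ partition $V(G)$. A \emph{block} is the set of pairs joining two given classes of this partition. So a block has at most four pairs, and every non-edge lies in exactly one block. The load and the capacity of a block are obtained by summing over its non-edges, and the block is \emph{tight} if they are equal.

\begin{lemma}\label{lem:block}
The load of a block is at most its capacity. In a tight block, every non-edge of positive capacity is filled by some edge.
\end{lemma}
\begin{proof}
We distinguish two cases.

\medskip\noindent\textbf{Case 1: the block joins $\{p,p^*\}$ to $\{q,q^*\}$, where $pq$ is a critical non-edge whose centre $u$ is adjacent to all four vertices.}
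We show that the load is strictly smaller than the capacity. The pairs $p^*q$ and $pq^*$ are non-edges, and every critical non-edge of the block has centre $u$. So the load comes only from the four edges joining $u$ to $p,p^*,q,q^*$. If $u\in U$, then the load is $0$ and the capacity is positive. Otherwise, $u^*$ is not adjacent to both $p$ and $q$, so $\pi(up)+\pi(uq)\leq 3$.

If $p^*q^*$ is a non-edge, then the capacity is $8$ and the load is at most $7$. If $p^*q^*$ is an edge, then the capacity is $4$. In this case $pq^*$ and $p^*q$ are not critical, since $p^*$ and $q^*$ respectively are second common neighbours. The load is then at most $3$.

\medskip\noindent\textbf{Case 2: the block is not of this form.}
Let $f=pq$ be a non-edge of the block with $\lambda(f)>0$. It is critical, and its centre $u$ is matched.

Suppose that $u=q^*$ (the case $u=p^*$ is symmetric). Only $up$ contributes to $\lambda(f)$, so $p$ is matched. Since $u^*=q\not\sim p$, we have $\pi(up)=1=\kappa(f)$. Hence $\lambda(f)=\kappa(f)$, and $up$ fills $f$.

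Suppose that $u\neq p^*$ and $u\neq q^*$, so that $\kappa(f)=2$. If $p$ or $q$ is unmatched, then one of $up,uq$ has weight $0$. Otherwise, $u^*$ is adjacent to at most one of $p,q$, and $u$ is adjacent to at most one of $p^*,q^*$. In both situations, $\lambda(f)\leq\pi(up)+\pi(uq)\leq 2$.

Thus $\lambda\leq\kappa$ on every non-edge of the block, with equality throughout if the block is tight. Assume that a tight block contains a non-edge $f=pq$ of positive capacity that is not filled. By the above, $\varphi(up)=\varphi(uq)=f$ and $\pi(up)=\pi(uq)=1$, and up to symmetry $u^*\sim p$ and $q^*\sim u$. The pair $g=pq^*$ is a non-edge of the block, and $\kappa(g)>0$ because $q\not\sim p$. So $\lambda(g)>0$, and $g$ is critical with centre $u$. This implies $\kappa(g)=2$ and $u^*\not\sim q^*$. But $\varphi(up)\neq g$, so $\lambda(g)\leq\pi(uq^*)=1$, a contradiction.
\end{proof}

Call a non-edge \emph{loose} if its block is not tight. Loads and capacities are integers, so Lemmas~\ref{lem:total} and~\ref{lem:block} show that at most $4D+2n$ blocks are not tight. Therefore,
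\begin{equation}\label{eq:loose}
\text{there are at most $16D+8n$ loose non-edges.}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:stab}}\label{sec:stab}

If an edge $up$ of a triangle $upz$ has centre $u$ and witness $q$, then both $pq$ and $zq$ are non-edges. We say that the triangle \emph{sees} these two non-edges.

\begin{lemma}\label{lem:sees}
Every triangle with no edge in $M$ sees a loose non-edge.
\end{lemma}
\begin{proof}
Assume that some triangle with no edge in $M$ sees only non-edges of tight blocks. By Lemma~\ref{lem:block}, every non-edge of positive capacity in these blocks is filled.

\medskip\noindent\emph{Claim: if an edge $up$ of the triangle has centre $u$ and witness $q$, and $\kappa(pq)>0$, then $up$ fills $pq$.}

\smallskip
Otherwise, $uq$ fills $pq$. Neither $up$ nor $uq$ is in $M$, so $\pi(uq)=\kappa(pq)=2$; that is, $u^*\sim q$ and $q^*\sim u$. The non-edge $pq^*$ lies in the block of $pq$ and has positive capacity. So it is filled, and hence it is critical with centre $u$.

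The third vertex $z$ of the triangle is adjacent to $p$, so $z\not\sim q^*$ and $\kappa(zq)>0$. Therefore $zq$ is filled too, and it is critical with centre $u$. Since $\varphi(uq)=pq$, the edge that fills $zq$ is $uz$. Observation~\ref{obs:kappa} gives $\pi(uz)=2$, so $u^*\sim z$. Now $u^*$ is a second common neighbour of $z$ and $q$. This contradiction proves the claim.

\medskip
By the claim and Observation~\ref{obs:kappa}, an edge of the triangle with centre $u$, tip $p$ and witness $q$ is of one of three types:
\begin{enumerate}
\item $u$ and $p$ are matched, $q\neq u^*$, $u^*\sim p$ and $p^*\sim u$;
\item $u$ and $p$ are matched, $q=u^*$ and $p^*\sim u$;
\item $p\in U$ and $q=u^*$.
\end{enumerate}

Suppose first that the triangle has a vertex $z\in U$, and let $u,p$ be its other vertices. The edges $uz$ and $pz$ are of type~3, with witnesses $u^*$ and $p^*$. It follows that $u^*\not\sim p$ and $p^*\not\sim u$. Then $up$ has none of the three types, a contradiction.

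So all three vertices are matched. Orient each edge of the triangle from its centre to its tip. Any orientation of a triangle contains a directed path of length~$2$, say from $z$ to $u$ to $p$. Let $q$ be the witness of $up$.

We check that $z^*\not\sim q$. If $zu$ is of type~2, then $z$ is the only common neighbour of $z^*$ and $u$, and we are done because $q\sim u$. If $zu$ is of type~1, then $z^*\sim u$, so $z^*$ is not the witness of $zp$. Hence $zp$ is of type~1, or of type~2 with centre $p$. In both cases $z^*\sim p$, which implies $z^*\not\sim q$.

Thus $\kappa(zq)>0$, so $zq$ is filled, and it is critical with centre $u$. The edge $uz$ has centre $z$, so $zq$ is filled by $uq$. In particular $q\neq u^*$, and $\pi(uq)=\kappa(zq)=2$, so $u^*\sim q$. But $q\neq u^*$ also means that $up$ is of type~1, so $u^*\sim p$. This contradicts the criticality of $pq$.
\end{proof}

The first count below is a variant of an argument of Caccetta and H\"aggkvist~\cite{CH} (see also~\cite[Section~4]{LM}). The second is a standard averaging argument, as in~\cite{EFPS}.

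\begin{proof}[Proof of Theorem~\ref{thm:stab}]
A non-edge $f$ is seen by at most $n$ triangles. Indeed, a triangle that sees $f$ can be written as $uvv'$ with $f=vq$, where $u$ is the centre and $q$ is the witness of one of the edges $uv$, $uv'$. The vertex $v'$ is adjacent to $v$ but not to $q$, so it determines which end of $f$ is $v$. It then determines $u$, which is the only vertex adjacent to all of $v$, $v'$ and $q$.

At most $n^2/2$ triangles contain an edge of $M$. By Lemma~\ref{lem:sees} and~\eqref{eq:loose},
\[
\tr(G)\leq n(16D+8n)+n^2/2\leq 16nD+9n^2 .
\]

The sizes of the $n$ cuts $(N(v),V(G)\setminus N(v))$ add up to $\sum_w d(w)^2-6\tr(G)\geq 4m^2/n-6\tr(G)$. So the number of edges outside the largest of these cuts is at most
\[
m-\frac{4m^2}{n^2}+\frac{6\tr(G)}{n}=D-\frac{4D^2}{n^2}+\frac{6\tr(G)}{n}\leq 97D+54n. \qedhere
\]
\end{proof}

\subsection{Finding an almost dominating edge}\label{sec:edge}

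We call an edge $xy$ \emph{almost dominating} if it is not triangular, neither $x$ nor $y$ is the centre of a critical non-edge, and at most two vertices lie outside $N(x)\cup N(y)$.

\begin{lemma}\label{lem:edge}
If $n\geq 10^6$ and $D\leq n$, then $G$ has an almost dominating edge.
\end{lemma}
\begin{proof}
Let $(X,Y)$ be a maximum cut of $G$. A pair of vertices is \emph{crossing} if it has one end in each side, and \emph{internal} otherwise. A crossing non-edge is called \emph{missing}. Let $I$ be the number of internal edges and $\mu$ the number of missing pairs. From $m=|X||Y|-\mu+I$ we get
\begin{equation}\label{eq:cut}
\mu+(|X|-n/2)^2=D+I\leq n+I .
\end{equation}
Theorem~\ref{thm:stab} gives $I\leq 151n$. Hence $\mu\leq 152n$ and $0.487n\leq |X|,|Y|\leq 0.513n$.

\medskip\noindent\emph{Claim 1: if $\Sigma$ is a set of at most $1000n$ crossing pairs, then at most $|\Sigma|/(0.24n)$ vertices lie in $0.243n$ or more pairs of $\Sigma$.}

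\smallskip
Let $k$ be the number of these vertices. Clearly $k\leq 2|\Sigma|/(0.243n)<9000$. At most $k^2/4$ crossing pairs contain two of them, so $|\Sigma|\geq k(0.243n-k/4)\geq 0.24nk$. This proves the claim.

\medskip
Let $L$ be the set of vertices that lie in at least $0.243n$ missing pairs. By Claim~1, $|L|\leq\mu/(0.24n)$. The two ends of an internal critical non-edge lie together in at least $0.487n-1$ missing pairs, so one of them belongs to $L$. Hence there are at most $0.513n|L|\leq 2.15\mu$ internal critical non-edges.

Under $\varphi$, a missing pair is the image of at most one crossing edge, and an internal non-edge is the image of at most two. So there are at most $5.3\mu$ triangular crossing edges. Call a crossing pair \emph{defective} if it is missing or is a triangular edge. There are at most $6.3\mu\leq 1000n$ defective pairs. Let $W$ be the set of vertices that lie in at least $0.243n$ of them. By Claim~1, $|W|\leq 6.3\mu/(0.24n)$.

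\medskip\noindent\emph{Claim 2: every internal edge meets $W$, and we have $\mu<1.1n$ and $I\leq 0.077n$.}

\smallskip
If $pq$ is an internal edge and $w$ is on the other side, then $pw$ or $qw$ is defective. So $p$ or $q$ belongs to $W$.

Next, suppose that a vertex has $k$ neighbours on its own side. As the cut is maximum, it has at least $k$ neighbours on the other side. All crossing pairs in its neighbourhood are defective, so $k^2\leq 6.3\mu$. With $\rho=\mu/n$, we obtain
\[
I\leq |W|\sqrt{6.3\mu}\leq 66\rho^{3/2}\sqrt n\leq 0.066\rho^{3/2}n .
\]
By~\eqref{eq:cut}, $\rho-0.066\rho^{3/2}\leq 1$. The left-hand side is a concave function of $\rho$ that exceeds $1$ at both $\rho=1.1$ and $\rho=152$. Since $\rho\leq 152$, it follows that $\rho<1.1$. Then $I\leq 0.077n$, and the claim is proved.

\medskip
In particular, $|L|\leq 4$ and $|W|\leq 28$. Let $Z$ be the set of ends of internal edges, so that $|Z|\leq I+|W|\leq 0.077n+28$.

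Let $C$ be the set of vertices outside $Z$ that are centres of critical non-edges. Each such non-edge is internal, lies on the side opposite to its centre, and has an end in $L$. Fix $b\in L$, and let $y_1,\dots,y_k\in C$ be distinct centres of critical non-edges $bz_1,\dots,bz_k$. The $z_i$ are distinct, and $z_iy_j$ is missing whenever $i\neq j$. Thus $k(k-1)\leq\mu$, which gives $k\leq 0.002n$. Hence $|C|\leq 0.008n$.

The sets $X'=X\setminus(Z\cup C)$ and $Y'=Y\setminus(Z\cup C)$ therefore have at least $0.4n$ vertices each. If $x\in X'$ and $y\in Y'$, then $N(x)\subseteq Y$ and $N(y)\subseteq X$. So $x$ and $y$ have no common neighbour, and they must be adjacent. Consequently, each missing pair has at most one end in $X'\cup Y'$.

Choose $x\in X'$ and $y\in Y'$ lying in as few missing pairs as possible, and let $r$ be the total number of missing pairs at $x$ and $y$. Then $0.4nr\leq\mu<1.1n$, so $r\leq 2$. Exactly $r$ vertices lie outside $N(x)\cup N(y)$, so $xy$ is almost dominating.
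\end{proof}

\subsection{An exact bound for graphs with an almost dominating edge}\label{sec:exact}

The next lemma needs no assumption on the order.

\begin{lemma}\label{lem:exact}
If $G$ contains a triangle and has an almost dominating edge, then $m\leq\lfloor (n-2)^2/4\rfloor+4$.
\end{lemma}
\begin{proof}
Let $xy$ be almost dominating. The sets $A=N(y)$ and $B=N(x)$ are disjoint, and the set $R$ of the remaining vertices has size at most~$2$. Every vertex of $R$ has a neighbour in $A$ and a neighbour in $B$, since it is at distance~$2$ from $y$ and from $x$. As $x$ and $y$ are not centres of critical non-edges, we have the following.
\begin{itemize}
\item[(P1)] No critical non-edge has both ends in $A$ or both ends in $B$.
\end{itemize}
If $p$ is an end of an edge inside $A$, then $py$ is triangular, and its centre must be $p$. Its witness is not adjacent to $y$, and it is not in $B$ by (P1). So the witness is in $R$, and we obtain a second property.
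\begin{itemize}
\item[(P2)] Each end of an edge inside $A$ is the only neighbour in $A$ of some vertex of $R$. The same holds for $B$.
\end{itemize}Let $\nu$ be the number of non-edges between $A$ and $B$. For $r\in R$, put $S_r=N(r)\cap A$ and $T_r=N(r)\cap B$. In each case below, we show that $R$ consists of two vertices $a,b$ and that $m\leq |A||B|+4$. This suffices, since then $|A|+|B|=n-2$.

\medskip\noindent\textbf{Case 1: both $A$ and $B$ contain an edge.}
By (P2), $R=\{a,b\}$, the set $A$ contains a single edge $pq$, the set $B$ contains a single edge $p'q'$, and we may assume $N(a)\setminus R=\{p,p'\}$ and $N(b)\setminus R=\{q,q'\}$. Thus
\[
m=|A||B|+6+[a\sim b]-\nu .
\]
Suppose that $pp'$ is an edge; it is then triangular. If its centre is $p'$, then by (P1) its witness is $q'$, which is adjacent to neither $p$ nor $q$. If its centre is $p$, then its witness is $q$, which is adjacent to neither $p'$ nor $q'$. The same reasoning applies to $qq'$. So one of the five sets
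\[
\{pp',qq'\},\quad\{pq',qq'\},\quad\{qp',qq'\},\quad\{pp',qp'\},\quad\{pp',pq'\}
\]
consists of non-edges. Hence $\nu\geq 2$, and we are done unless $a\sim b$ and $\nu=2$.

Assume that this happens, and consider the triangular edge $pq$. Suppose that its centre is $q$. Its witness is not in $A$ by (P1). It is neither $b$ nor $p'$, since both have $a$ as a common neighbour with $p$. So the witness is $q'$, and the two non-edges between $A$ and $B$ are $pp'$ and $pq'$. Symmetrically, if the centre is $p$, then they are $qp'$ and $qq'$. In both cases they share an end in $A$. The same argument for $p'q'$ shows that they share an end in $B$, a contradiction.

\medskip\noindent\textbf{Case 2: exactly one of $A$ and $B$, say $A$, contains an edge.}
By (P2), $R=\{a,b\}$, the set $A$ contains a single edge $pq$, and we may assume $S_a=\{p\}$ and $S_b=\{q\}$. Thus
\[
m=|A||B|+3+[a\sim b]+|T_a|+|T_b|-\nu .
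\]
Let $t\in T_a$ be adjacent to $p$, so that $pt$ is triangular. If its centre were $t$, then its witness would be $b$ by (P1), but $b$ and $p$ also have the common neighbour $q$. So its centre is $p$, and its witness is $q$ by (P1). This gives $t\not\sim q$ and $t\not\sim b$. Symmetrically, if $t\in T_b$ is adjacent to $q$, then $t\not\sim p$ and $t\not\sim a$.

Hence each vertex of $T_a\cup T_b$ has a non-neighbour in $\{p,q\}$, and each vertex of $T_a\cap T_b$ has two. So $\nu\geq |T_a|+|T_b|$, as required.

\medskip\noindent\textbf{Case 3: $A$ and $B$ are independent sets.}
The diameter condition and (P1) give, respectively, two more properties.
\begin{itemize}
\item[(P3)] If $s\in A$ and $t\in B$ have no common neighbour in $R$, then $s\sim t$.
\item[(P4)] If $rst$ is a triangle with $r\in R$, $s\in A$ and $t\in B$, then the witness of $st$ lies in $R\setminus\{r\}$.
\end{itemize}
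Every triangle either contains two vertices of $R$ or is as in (P4). Since $G$ has a triangle, $R=\{a,b\}$. Put
\[
S_0=S_a\cap S_b,\qquad S_1=S_a\setminus S_b,\qquad S_2=S_b\setminus S_a,
\]
define $T_0,T_1,T_2$ in the same way, and let $s_i=|S_i|$ and $t_i=|T_i|$. We have
\begin{equation}\label{eq:case3}
m-|A||B|=[a\sim b]+|S_a|+|T_a|+|S_b|+|T_b|-\nu .
\end{equation}

\medskip\noindent\emph{Case 3.1: $a\sim b$.}
No triangle is as in (P4), because $r$ would be a second common neighbour of the tip and the witness. So all pairs in $(S_a\times T_a)\cup(S_b\times T_b)$ are non-edges, and~\eqref{eq:case3} gives
\[
m-|A||B|\leq 3+s_0t_0-(|S_a|-1)(|T_a|-1)-(|S_b|-1)(|T_b|-1).
\]
We are done if $s_0t_0\leq 1$. By symmetry, we may thus assume that $s_0\geq 2$ and $t_0\geq 1$.

Take $s\in S_0$, and let $w$ be the witness of the triangular edge $as$; note that $w\neq b$. If the centre is $s$, then $w\in B\setminus(T_a\cup T_b)$. By (P3), $w$ is adjacent to all of $S_0$, so it has two common neighbours with $a$, which is impossible. Hence the centre is $a$. Then $w\in T_a$ by (P1), and $w\not\sim b$ because $b\sim s$. Thus $|T_a|>t_0$, and likewise $|T_b|>t_0$. The two products above then add up to at least $2(s_0-1)t_0\geq s_0t_0$, and we are done.

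\medskip\noindent\emph{Case 3.2: $a\not\sim b$.}
All triangles are now as in (P4). Consider an edge of $(S_a\times T_a)\cup(S_b\times T_b)$. By (P4), its centre is adjacent to both $a$ and $b$, its tip is adjacent to exactly one of them, and its witness is the other one. Therefore:
\begin{itemize}
\item there is no edge in $S_0\times T_0$ or in $S_1\times T_1$;
\item each vertex of $S_1\cup S_2$ has at most one neighbour in $T_0$;
\item each vertex of $T_1$ has at most one neighbour in $S_0$.
\end{itemize}
Up to exchanging $a$ with $b$ and $A$ with $B$, there is a triangle $ast$ with $s\in S_1$ and $t\in T_0$, where $t$ is the only common neighbour of $s$ and $b$. By (P3), $s$ is adjacent to all of $T_2$, so $T_2=\emptyset$.

Let $\sigma=s_0+s_1+s_2$ and $c=s_1-1+\max(s_0-1,0)$. We have $c\geq 0$, and $\sigma\geq 2$ since $S_b\neq\emptyset$. The three items above yield
\[
\nu\geq s_0t_0+(s_1+s_2)(t_0-1)+(c+1)t_1 ,
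\]
and so, by~\eqref{eq:case3},
\[
m-|A||B|\leq 4-(\sigma-2)(t_0-2)-ct_1 .
\]
This settles the case $t_0\geq 2$. Assume that $T_0=\{t\}$, and let $j$ be the number of neighbours of $t$ in $S_2$. The other $s_2-j$ vertices of $S_2$ give non-edges that were not counted above, so
\begin{equation}\label{eq:last}
m-|A||B|\leq 2+s_0+s_1+j-ct_1 .
\end{equation}

Suppose that $t_1\geq 1$. If some $z\in S_2$ were adjacent to $t$, then $t$ would be the only common neighbour of $z$ and $a$, by (P4). But $z$ is adjacent to all of $T_1$ by (P3). So $j=0$, and the right-hand side of~\eqref{eq:last} is at most $3+s_0-\max(s_0-1,0)\leq 4$.

Finally, suppose that $t_1=0$, so that $T_a=T_b=\{t\}$. We show that if $r\in R$ lies in a triangle $rzt$, then $S_r=\{z\}$. The centre of the edge $rz$ is not $r$: by (P1) its witness would be $t$, which is adjacent to $z$. So the centre is $z$. The witness $w$ is not adjacent to $t$, so $w\in B\setminus\{t\}$. By (P3), $w$ is adjacent to all of $A$. As $w$ has only one common neighbour with $r$, we get $S_r=\{z\}$.

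Applied to $a$ and to $b$, this gives $s_0+s_1=1$ and $j\leq 1$. The right-hand side of~\eqref{eq:last} is again at most~$4$, which completes the proof.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a D2C graph of order $n\geq 10^6$ that contains a triangle. If $D>n$, then $m<n^2/4-n$ and the bound holds. Otherwise, $G$ has an almost dominating edge by Lemma~\ref{lem:edge}, and Lemma~\ref{lem:exact} gives the bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) If a triangle-free graph has a dominating edge $uv$, then its vertex set is covered by the independent sets $N(u)$ and $N(v)$, so it is bipartite. The upper bound therefore follows from Theorem~\ref{thm:main}. It is attained by Proposition~\ref{prop:dom} below.

(b) Since $\lfloor (n-2)^2/4\rfloor+4<\lfloor (n-1)^2/4\rfloor+1$, Theorem~\ref{thm:main} shows that a D2C graph with at least $\lfloor (n-1)^2/4\rfloor+1$ edges is triangle-free. Theorem~\ref{thm:BHHH} then applies.
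\end{proof}

\section{D2C graphs with a triangle and $\lfloor (n-2)^2/4\rfloor+4$ edges}\label{sec:examples}

To check that a graph of diameter~$2$ is D2C, it is enough to show that each triangular edge joins the centre of a critical non-edge to one of its ends. Our first family is the one given at the end of~\cite{DFH}, written here for both parities of $n$. Its smallest member is $H_5$.

\begin{proposition}\label{prop:dom}
For every $n\geq 6$, there is a D2C graph of order $n$ with a triangle, a dominating edge and $\lfloor (n-2)^2/4\rfloor+4$ edges.
\end{proposition}
\begin{proof}
Take a complete bipartite graph with parts $A$ and $B$ of sizes $\lfloor (n-2)/2\rfloor$ and $\lceil (n-2)/2\rceil$. Choose $u\in A$ and distinct $b_1,b_2\in B$. For $i\in\{1,2\}$, add a vertex $a_i$ adjacent to $u$ and $b_i$.

The resulting graph has diameter~$2$ and the required size, and $ub_1$ is dominating. Its only triangles are $ua_1b_1$ and $ua_2b_2$. The non-edges $a_1b_2$ and $a_2b_1$ are critical with centre $u$. For $v\in A\setminus\{u\}$, the non-edge $a_iv$ is critical with centre $b_i$. This accounts for all six triangular edges.
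\end{proof}

The bound of Theorem~\ref{thm:main} is also attained without a dominating edge.

\begin{proposition}\label{prop:nodom}
For every $n\geq 9$, there is a D2C graph of order $n$ with a triangle, no dominating edge and $\lfloor (n-2)^2/4\rfloor+4$ edges.
\end{proposition}
\begin{proof}
Take a complete bipartite graph with parts $A$ and $B$ of sizes $\lfloor (n-2)/2\rfloor-2$ and $\lceil (n-2)/2\rceil$. Split $B$ into nonempty sets $B_1,\dots,B_4$. Add a $4$-cycle $c_1c_2c_3c_4$, and join each vertex of $B_i$ to $c_i$ and $c_{i+1}$, with indices modulo~$4$. The graph has diameter~$2$, contains triangles, and has $(|A|+2)|B|+4$ edges.

The edges between $A$ and $B$ are not triangular. For $w\in B_i$, the non-edges $wc_{i+2}$ and $wc_{i-1}$ are critical, with centres $c_{i+1}$ and $c_i$ respectively. This accounts for all other edges. Finally, an edge of the $4$-cycle does not dominate $A$, and an edge at $w\in B_i$ fails to dominate $c_{i+2}$ or $c_{i-1}$.
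\end{proof}

\section{Conclusion}\label{sec:conclu}

For $n\geq 10^6$, the densest D2C graphs fall into three levels. The largest size is $\lfloor n^2/4\rfloor$ for bipartite graphs, $\lfloor (n-1)^2/4\rfloor+1$ for non-bipartite graphs, and $\lfloor (n-2)^2/4\rfloor+4$ for graphs with a triangle, with or without a dominating edge.

For $n<10^6$, we do not improve the bounds of Theorems~\ref{thm:DF} and~\ref{thm:DFH}. The order is used only in Lemma~\ref{lem:edge}, whose constants were not optimized. Some lower bound on $n$ is necessary in Theorem~\ref{thm:main}: one of the thirteen graphs of Conjecture~\ref{conj} has nine vertices, $17$ edges and a triangle, whereas our bound would give $16$. This leaves the following problem.

\begin{question}
What is the smallest $n_0$ such that every D2C graph of order $n\geq n_0$ containing a triangle has at most $\lfloor (n-2)^2/4\rfloor+4$ edges?
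\end{question}

\end{document}
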